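\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ma}{\mathbf}
\newcommand{\mcal}{\mathcal}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\d}{\,\mathrm{d}}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}

\begin{document}

\title{A power saving in Manin's conjecture for a cubic surface with a $D_4$ singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Away from its lines, the cubic surface $x_1x_2x_3=x_4(x_1+x_2+x_3)^2$ is shown to have
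$BP(\log B)+O(B^{1-\delta})$ rational points of height at most $B$, where $P$ is a
polynomial of degree $6$ and $\delta>0$. This is the strong form of Manin's conjecture.
\end{abstract}

\section{Introduction}

This paper concerns the rational points of the cubic surface $X\subset\mathbb{P}^3$ with
equation
$$
x_1x_2x_3=x_4(x_1+x_2+x_3)^2.
$$
It is singular only at $[0,0,0,1]$, where it has a $D_4$ singularity, and its six lines are
$x_i=x_4=0$ and $x_i=x_j+x_k=0$, for $\{i,j,k\}=\{1,2,3\}$. Let $U$ be the complement of the
lines. For a rational point $x$ with coprime integer coordinates put $H(x)=\max|x_i|$, and let
$$
N_{U,H}(B)=\#\{x\in U(\Q):H(x)\leq B\}.
$$
The minimal desingularisation of $X$ has Picard rank $7$. Thus the conjecture of Manin
\cite{fmt}, as refined by Peyre \cite{peyre}, states that
$N_{U,H}(B)\sim c_{X,H}B(\log B)^6$ for an explicit $c_{X,H}>0$. In its strong form it asks
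for a full polynomial in $\log B$, with an error term that saves a power of $B$.

Browning \cite{br} found the order of magnitude
\begin{equation}\label{order}
B(\log B)^6\ll N_{U,H}(B)\ll B(\log B)^6,
\end{equation}
adapting Heath-Brown's work \cite{cayley} on the Cayley cubic. Le Boudec \cite{lb} went on to
prove that
\begin{equation}\label{leb}
N_{U,H}(B)=c_{X,H}B(\log B)^6\Big(1+O\big((\log\log B)^{-1/6}\big)\Big),
\end{equation}
and to our knowledge this is the sharpest estimate to date. The strong form of the conjecture
is known for a few more singular cubics, such as the toric surface $x_1x_2x_3=x_4^3$ \cite{b}
and the surface with an $E_6$ singularity \cite{bbd}. For the Cayley cubic the leading term
is the subject of a recent preprint of Zhao \cite{zhao}. We shall establish the strong form
for $X$.

\begin{thm}
There are a constant $\delta>0$ and a real polynomial $P$ of degree $6$, with leading
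coefficient $c_{X,H}$, such that
$$
N_{U,H}(B)=BP(\log B)+O(B^{1-\delta}).
$$
\end{thm}

By partial summation, the height zeta function $\sum_{x\in U(\Q)}H(x)^{-s}$ therefore
continues meromorphically to $\Re s>1-\delta$, with a pole of order $7$ at $s=1$ and no other
pole. The exponent $\delta$ is effective but very small, and we have not computed it. We use
\eqref{leb} only to identify the leading term of $P$. The other coefficients are obtained as
limits, and we give no closed formula for them.

As in \cite{br,lb}, we count points on the universal torsor
\begin{equation}\label{ut}
s_0s_1s_2s_3u_1u_2u_3=y_1u_1s_1^2+y_2u_2s_2^2+y_3u_3s_3^2
\end{equation}
found by Hassett and Tschinkel \cite{ht}. Poisson summation in $\y$ leads to an exponential
sum over the solutions of the associated homogeneous equation. Upper bounds for the number of
these solutions, of the kind that underlie \cite{br,lb}, save a power of $s_0u_1u_2u_3$. When
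this product is bounded they save nothing, and we need cancellation in a sum over the
solutions of
$$
z_1s_1^2+z_2s_2^2+z_3s_3^2=0.
$$
In the worst case all six variables have size $B^{1/3}$, which places us at the square-root
barrier of the circle method. Browning, Munshi and Wang \cite{bmw} have recently found the
leading term for the number of solutions of this equation, saving almost a full logarithm.
Here we require a power.

This is obtained in two steps. In \S\ref{core} we transform the equation into a family of
bilinear equations $\x^TG\y=0$, with $G$ a symmetric $3\times3$ matrix, in such a way that
the phase is essentially constant on each member. In \S\ref{bil} we bound the minor arcs for
these equations on average over $G$. The point is that the progressions
$G(\x+j\ma{e}_3)$, $j=1,2,\ldots$, run through all progressions of their size with small
multiplicity. The first step is reminiscent of the use of symmetric matrices by Bhargava,
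Shankar and Wang \cite{bsw}, and of unipotent orbits by Elkies and McMullen \cite{em}. The
second follows the pattern of Bombieri and Iwaniec \cite{bi}, in which a sum is cut into
short pieces and a spacing problem is solved. No result from these three papers is needed.

\section{Preliminary estimates}

Throughout, $B$ is large, all parameters are bounded by a fixed power of $B$, and
$\{i,j,k\}=\{1,2,3\}$ when these letters occur together as indices. The letters $C$ and
$\delta$ denote positive absolute constants whose values may change. We write $|\cdot|$ for
the maximum norm, $\|\cdot\|$ for the distance to the nearest integer point, and
$e(t)=e^{2\pi it}$. We fix a smooth even function $0\leq\kappa\leq1$, equal to $1$ on
$[-1,1]$ and to $0$ outside $(-2,2)$.

Most estimates involve a parameter $L\gg B^\ve$, with $\ve>0$ fixed. Implied constants may
depend on $\ve$, but $C$ and $\delta$ never do. We write $X\lesssim Y$ for $X\ll L^CY$, and
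$X\approx Y$ for $X\lesssim Y\lesssim X$. Thus logarithms and divisor functions are
$\lesssim1$. A quantity is \emph{negligible} if it is $O_A(B^{-A})$ for every $A$.

A function $W$ on $\R^n$ is \emph{$L$-smooth} if it is supported in $|\xi|\leq L$ and
$\partial^\nu W\ll_\nu L^{1+|\nu|}$ for all $\nu$. Its Fourier transform is then $\lesssim1$,
and is $O_A((B|t|)^{-A})$ for $|t|\geq L^2$. We call $W$ \emph{tame} if it is $L^C$-smooth.

\subsection{The geometry of numbers and ternary forms}

A lattice of rank $2$, with determinant $\Delta$ and first minimum $\lambda$, has
$O(X/\lambda+X^2/\Delta)$ non-zero vectors and $O(1+X^2/\Delta)$ primitive vectors of length
at most $X$. The integer vectors orthogonal to a non-zero $\z\in\Z^3$ form such a lattice,
with $\Delta\asymp|\z|/\gcd(\z)$. We also need two results of Heath-Brown, namely
\cite[Lemma 3]{hb84} and \cite[Theorem 2]{hb97}.

\begin{lem}\label{line}
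If $\ma{h}\in\Z^3$ is primitive, then $\ma{h}\cdot\ma{w}=0$ has
$O(1+W_1W_2W_3/\max|h_i|W_i)$ primitive solutions with $|w_i|\leq W_i$.
\end{lem}

\begin{lem}\label{conic}
Let $G$ be a symmetric integer $3\times3$ matrix with $\Delta=|\det G|\neq0$, and let
$\Delta_0$ be the greatest common divisor of its $2\times2$ minors. Then the number of
primitive solutions of $\ma{w}^TG\ma{w}=0$ with $|w_i|\leq W_i$ is
$$
\ll\big(1+(W_1W_2W_3\Delta_0^2/\Delta)^{1/2}\big)d_3(\Delta).
$$
\end{lem}

These yield the following variant of \cite[Proposition 2]{br}. Here and later we write
$U=U_1U_2U_3$, $S=S_1S_2S_3$ and $Z=Z_1Z_2Z_3$.

\begin{lem}\label{tri}
The number of $\ma{u},\s\in\N^3$ and $\z\in\Z^3$ with $u_i\leq U_i$, $s_i\leq S_i$ and
$0<|z_i|\leq Z_i$, for which $(u_1s_1^2,u_2s_2^2,u_3s_3^2)$ is primitive and
$\sum u_iz_is_i^2=0$, is at most
$$
B^{o(1)}\big(U^{2/3}S^{1/3}Z^{2/3}+US^{1/2}Z^{1/2}\big).
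$$
\end{lem}

\begin{proof}
On summing over $\gcd(\z)$, it suffices to treat primitive $\z$. Since
$\max u_is_i^2Z_i\geq(Z\prod u_is_i^2)^{1/3}$, Lemma \ref{line} gives the bound
$O(US+U^{2/3}S^{1/3}Z^{2/3})$. This is enough if $S\leq Z$.

Otherwise write $u_iz_i=mc_i$ with $\ma{c}$ primitive, and $c_i=h_{ij}h_{ik}c_i'$ with
$h_{ij}=\gcd(c_i,c_j)$. Each pair $m,\ma{c}$ arises $B^{o(1)}$ times. Lemma \ref{conic}
applies with $\Delta_0=h_{12}h_{13}h_{23}$, and leaves at most
$B^{o(1)}(1+S^{1/2}|c_1'c_2'c_3'|^{-1/2})$ choices for $\s$. Summing over $\ma{c}'$, the
$h_{ij}$ and $m$ gives $B^{o(1)}(UZ+(USZ)^{1/2})$, which is enough since $Z<S$.
\end{proof}

Let $\nu(\z,V)$ be the number of $\ma{v}\in\Z^3$ with $\ma{v}\cdot\z=0$ and $0<|\ma{v}|\leq V$.

\begin{lem}\label{meas}
Let $\z\in\Z^3$ be non-zero, let $h=\gcd(\z)$ and let $\tau>0$. The $\al\in\R/\Z$ with
$\|\al\z\|\leq\tau$ are covered by the $h$ arcs $|\al-a/h|\leq\tau/|\z|$, together with a set
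of measure $\lesssim\tau|\z|^{-1}\nu(\z,2\tau|\z|)$.
\end{lem}

\begin{proof}
Suppose that $|\al\z-\ma{p}|\leq\tau$ with $\ma{p}\in\Z^3$. Then $\ma{v}=\ma{p}\times\z/h$ is
orthogonal to $\z$ and $|\ma{v}|\leq2\tau|\z|/h$. If $\ma{v}=\ma{0}$ then $\al$ is in one of
the stated arcs. Any other $\ma{v}$ comes from at most $h$ classes of $\ma{p}$ modulo $\Z\z$,
each giving an arc of length at most $2\tau/|\z|$. The vectors $\ma{v},2\ma{v},\ldots,h\ma{v}$
are counted by $\nu(\z,2\tau|\z|)$, and a given vector arises in this way $\lesssim1$ times.
\end{proof}

\subsection{Bilinear equations with a symmetric matrix}\label{bil}

Let $1\leq R\leq R_1\leq R_2$ and put $Q=R_1^{1/3}$. Let $\mathfrak{M}\subset\R/\Z$ be the
union of the arcs
$$
|\al-a/r|\leq Q/(RR_1R_2),\qquad 1\leq r\leq Q,\quad\gcd(a,r)=1,
$$
and let $\mathfrak{m}$ be its complement. Let $\mcal{G}$ be the set of symmetric integer
$3\times3$ matrices $G$ with $|G|\leq LR$ and $|\det G|\geq R^3/L$, whose $2\times2$ minors
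have no common factor. For these matrices $|G\x|\approx R|\x|$.

A \emph{test function} is a function $f(\x,\y)=\chi(\x,\y)W(\x/R_1,\y/R_2)$ on
$\Z^3\times\Z^3$, where $|\chi|\leq1$, $\chi$ is periodic modulo some $q\leq L$, and
$W(\xi,\xi')$ is $L$-smooth and vanishes unless $|\xi|,|\xi'|\geq1/L$. Put
$$
\mcal{E}=\sum_{G\in\mcal{G}}\sup_f\Big|\int_{\mathfrak{m}}\sum_{\x,\y\in\Z^3}
f(\x,\y)e(\al\x^TG\y)\d\al\Big|,
$$
where the supremum is over test functions with fixed implied constants.

\begin{pro}\label{minor}
There is an absolute $\delta>0$ such that $\mcal{E}\lesssim R^5R_1^{2-\delta}R_2^2$ whenever
$L\leq R_1^\delta$.
\end{pro}

Let $\Theta=R_2/R$. We shall show that
\begin{equation}\label{lop}
\mcal{E}\lesssim R^5R_1^2R_2^2\big(\Theta^{-1}+R_1^{-1/5}\big),
\end{equation}
and that, if $L\Theta$ is at most a sufficiently small power of $R_1$, then
\begin{equation}\label{bal}
\mcal{E}\ll(L\Theta)^CR^9R_1^{-1/30}.
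\end{equation}
The proposition follows on comparing $\Theta$ with a small power of $R_1$.

\subsubsection{Proof of Proposition \ref{minor}: $\Theta$ large}

Fix $G\in\mcal{G}$ and write $h(\x)=\gcd(G\x)$. We first note that for $X\geq1$ and $D>0$ we
have
\begin{equation}\label{hsum}
\sum_{\substack{\x\text{ primitive}\\|\x|\leq X,\ h(\x)>D}}h(\x)\lesssim X^3/D+X^2+RX.
\end{equation}
Indeed, each $h=h(\x)$ that occurs divides $\det G$ and is $\lesssim RX$. By the Smith normal
form, the lattice $\{\x:h\mid G\x\}$ has index $h^2$. It contains $h\Z^3$, so its first two
minima have product $\gg h$. Hence it contains $O(X^3/h^2+X^2/h+1)$ primitive vectors of
$\Z^3$ with $|\x|\leq X$, and \eqref{hsum} follows.

For fixed $\x$, the sum over $\y$ in $\mcal{E}$ is $\lesssim R_2^3$. By Poisson summation it
is negligible unless $\|q\al G\x\|\lesssim1/R_2$. We apply Lemma \ref{meas} to $qG\x$, which
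has size $\approx RR_1$. The arcs in that lemma lie in $\mathfrak{M}$ if $h(\x)\leq Q/L$.
Apart from a negligible error, the contribution of $G$ is therefore
\begin{equation}\label{sig}
\lesssim\frac{R_2^2}{RR_1}(\Sigma_1+\Sigma_2).
\end{equation}
Here $\Sigma_1$ counts the non-zero $\x,\ma{v}$ with $\x^TG\ma{v}=0$, $|\x|\lesssim R_1$ and
$|\ma{v}|\lesssim V=RR_1/R_2$, and $\Sigma_2$ is the sum of $h(\x)$ over $0<|\x|\lesssim R_1$
with $h(\x)>Q/L$.

In $\Sigma_1$, write $\x$ and $\ma{v}$ as multiples of primitive vectors, whose dyadic sizes
are $X\leq X'$ in some order. Since $V\leq R\leq R_1$, we have $X\lesssim V$,
$X'\lesssim R_1$ and $XX'\lesssim R_1V$. Given the vector $\ma{w}$ of size $X$, there are
$\lesssim1+X'^2h(\ma{w})/(RX)$ choices for the other. By \eqref{hsum} there are
$\lesssim X^3+X^2X'^2/R+X'^2$ primitive pairs. The multipliers can be chosen in
$\lesssim R_1V/(XX')$ ways, so that
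$$
\Sigma_1\lesssim R_1V(V+R_1V/R+R_1)\lesssim R_1^2V=R_1^3/\Theta.
$$

In $\Sigma_2$, write $\x=m\ma{w}$ with $\ma{w}$ primitive of dyadic size $X$. Then
$m\lesssim R_1/X$ and $h(\ma{w})\gtrsim QX/R_1$. By \eqref{hsum} these terms contribute
$$
\lesssim(R_1/X)^2\sum_{\ma{w}}h(\ma{w})\lesssim R_1^3/Q+R_1^3/X,
$$
which is $\lesssim R_1^{14/5}$ if $X>R_1^{1/5}$. For smaller $X$ we sum over $G$. The equation
$G\ma{w}=\z$ has $\lesssim R^3$ solutions $G$, whence
$$
\sum_{G\in\mcal{G}}\gcd(G\ma{w})\lesssim R^3\sum_{0<|\z|\lesssim RX}\gcd(\z)\lesssim R^6X^3.
$$
The total for such $X$ is $\lesssim R^6R_1^2X^4\leq R^6R_1^{14/5}$. Since
$\#\mcal{G}\lesssim R^6$, we obtain \eqref{lop} from \eqref{sig}.

\subsubsection{Proof of Proposition \ref{minor}: $\Theta$ small}

Here we replace $L$ by $L\Theta$, so that $R_1\approx R_2\approx R$, and $L$ is at most a
small power of $R$. Choose tame functions $W_0,W_1$ on $\R^3$, vanishing near the origin,
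such that $W_0(\x/R)=W_0(\y/R)=W_1(G\x/R^2)=1$ for all $G\in\mcal{G}$ and all $(\x,\y)$ in the
support of a test function. We expand $\chi$ in additive characters and $W$ as a Fourier
integral. The coefficients are $\lesssim1$, and the frequencies that matter lie in a set of
measure $\lesssim1$ which does not depend on $f$. So it is enough to bound
$$
\Sigma=\sum_{G\in\mcal{G}}\Big|\sum_{\x}\phi_1(\x)F(G\x)\Big|,\qquad
F(\z)=W_1(\z/R^2)\int_{\mathfrak{m}}\sum_{\y}\phi_2(\y)e(\al\z\cdot\y)\d\al,
$$
where $\phi_i(\x)=W_0(\x/R)e(\beta_i\cdot\x)$ and $\|q\beta_i\|\lesssim1/R$ for some $q\leq L$.
Note that $F$ does not depend on $G$. Put $\widehat F(\xi)=\sum_\z F(\z)e(\xi\cdot\z)$.

\begin{lem}\label{Fb}
We have $\sum_\z|F(\z)|^2\lesssim R^6$, and $\widehat F(\xi)\lesssim R^6/Q$ for all
$\xi\in\R^3$.
\end{lem}

\begin{proof}
The sum over $\y$ is $\lesssim R^3$, and is negligible unless $\|q\al\z\|\lesssim1/R$. Since
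$|\z|\approx R^2$, Lemma \ref{meas} gives $F(\z)\lesssim\gcd(\z)+\nu(\z,L^CR)$. This is
$\lesssim\gcd(\z)+R/|\ma{v}|$, where $\ma{v}$ is a shortest non-zero integer vector orthogonal
to $\z$, and the last term is present only if $|\ma{v}|\lesssim R$. Such a primitive $\ma{v}$
is orthogonal to $\lesssim R^4/|\ma{v}|$ of the vectors $\z$. Hence
$$
\sum_\z|F(\z)|^2\lesssim\sum_{h\lesssim R^2}h^2(R^2/h)^3
+\sum_{0<|\ma{v}|\lesssim R}R^6|\ma{v}|^{-3}\lesssim R^6.
$$

For the second bound we apply Poisson summation in $\z$. Let $\nu_i(\al)$ count the integers
$0<|y|\leq L^CR$ with $\|\al y+\xi_i\|\leq\tau=L^C/R^2$. Since $\phi_2(\ma{0})=0$, we find that
$$
\widehat F(\xi)\lesssim1+R^6\int_{\mathfrak{m}}\big((1+\nu_1)(1+\nu_2)(1+\nu_3)-1\big)\d\al.
$$
Plainly $\int_0^1\nu_i\lesssim1/R$. Let $0<|y'|\leq|y|$ and $d=\gcd(y,y')$. The condition
$\|\al y+\xi_i\|\leq\tau$ defines $|y|$ arcs of length $2\tau/|y|$. At their centres $\al y'$
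takes values spaced by $d/|y|$, each of them $d$ times. So $O(d+\tau|y|)$ of the arcs contain
a point with $\|\al y'+\xi_j\|\leq\tau$. Thus for $i\neq j$ we have
$$
\int_0^1\nu_i\nu_j\d\al\ll\sum_{y,y'}\Big(\frac{\tau\gcd(y,y')}{\max\{|y|,|y'|\}}+\tau^2\Big)
\lesssim\frac1R.
$$

It remains to check that $\nu_3(\al)\lesssim R/Q$ on $\mathfrak{m}$. Differences of the
integers counted by $\nu_3$ give points of the unimodular lattice
$\{(y,\al y-p):y,p\in\Z\}$ in a symmetric box of area $\lesssim1/R$. These points are
collinear. So either $\nu_3\leq1$, or they are multiples of a primitive point $(r,\al r-a)$
with $r\geq1$, and
$$
\nu_3(\al)\lesssim1+\min\{R/r,\ R^{-2}|\al r-a|^{-1}\}.
$$
On $\mathfrak{m}$ we have $r>Q$ or $|\al r-a|\gtrsim Q/R^3$, which completes the proof.
\end{proof}

We turn to the spacing problem. Let $\ma{e}_3=(0,0,1)^T$, and let $r(\g,\z)$ be the number of
$G\in\mcal{G}$ and $|\x|\leq L^CR$ with $(x_1,x_2)\neq(0,0)$, $G\ma{e}_3=\g$ and $G\x=\z$.

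\begin{lem}\label{space}
We have $\sum_{\g,\z}r(\g,\z)^2\lesssim R^9$.
\end{lem}

\begin{proof}
We count pairs $(G,\x)$, $(G',\x')$ with the same $\g$ and $\z$. With $\Delta_i=x_i-x_i'$, the
equations are
\begin{align}
g_{11}x_1-g_{11}'x_1'&=g_{12}'x_2'-g_{12}x_2-g_{13}\Delta_3,\label{r1}\\
g_{22}x_2-g_{22}'x_2'&=g_{12}'x_1'-g_{12}x_1-g_{23}\Delta_3,\label{r2}\\
0&=g_{13}\Delta_1+g_{23}\Delta_2+g_{33}\Delta_3.\label{r3}
\end{align}
Let $m(x,x')$ be the largest number of solutions $|g|,|g'|\leq LR$ of an equation
$gx-g'x'=n$. Then $m(0,0)\lesssim R^2$, and otherwise
$m(x,x')\lesssim R\gcd(x,x')/\max\{|x|,|x'|\}$. Hence $\sum_{x,x'}m(x,x')\lesssim R^2$.

Fix $x_1,x_1',x_2,x_2'$ with $(\Delta_1,\Delta_2)\neq(0,0)$. Then \eqref{r3} has
$\lesssim R^2$ solutions $(\g,\Delta_3)$, by the divisor bound if $g_{33}\Delta_3\neq0$ and
trivially otherwise. There are $\lesssim R^3$ choices for $x_3,g_{12},g_{12}'$, after which
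\eqref{r1} and \eqref{r2} leave at most $m(x_1,x_1')m(x_2,x_2')$ possibilities. The total is
$\lesssim R^9$.

If $\Delta_1=\Delta_2=0$, we may suppose by symmetry that $x_1\neq0$. By \eqref{r3} there are
$\lesssim R$ choices for $(g_{33},\Delta_3)$. There are $\lesssim R^6$ for $x_3$ and the other
entries of $G$. Then \eqref{r2} has at most $m(x_1,x_2)$ solutions $(g_{12}',g_{22}')$, and
\eqref{r1} determines $g_{11}'$. Again the total is $\lesssim R^9$.
\end{proof}

By Cauchy's inequality, the divisor bound and Lemma \ref{Fb}, the terms of $\Sigma$ with
$x_1=x_2=0$ contribute $\lesssim R^3\sum_{\g,x_3}|F(x_3\g)|\lesssim R^8$. For the other terms
put $D=Q^{1/5}$ and $K=[R/D]$. We replace $\x$ by $\x+n\ma{e}_3$ and average over
$1\leq n\leq K$. If $\beta=\beta_1\cdot\ma{e}_3$, then
$\phi_1(\x+n\ma{e}_3)=e(n\beta)\phi_1(\x)+O(L^C/D)$. Therefore
$$
\Sigma\lesssim R^8+\sum_{\g,\z}r(\g,\z)\Big(\frac{|F(\z)|}{D}
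+\Big|\frac1K\sum_{n\leq K}e(n\beta)F(\z+n\g)\Big|\Big).
$$
Cauchy's inequality, Lemmas \ref{Fb} and \ref{space}, and Parseval's identity now give
\begin{equation}\label{cs}
\Sigma\lesssim\frac{R^9}{D}+R^{9/2}\Big(\int_{[0,1]^3}|\widehat F(\xi)|^2\Psi(\xi)\d\xi\Big)^{1/2},
\end{equation}
where
$$
\Psi(\xi)=\sum_{|\g|\leq LR}\Big|\frac1K\sum_{n\leq K}e\big(n(\beta-\xi\cdot\g)\big)\Big|^2
\lesssim\min_i\frac{R^2}{K}\sum_{|\ell|<K}\min\{R,\|\ell\xi_i\|^{-1}\}.
$$

Choose reduced fractions with $|\xi_i-a_i/r_i|\leq D/(r_iKR)$ and $r_i\leq KR/D$. The last sum
is $\ll(K/r_i+1)(R+r_i\log2r_i)$, by the standard estimate. Hence $\Psi(\xi)\lesssim R^3/D$ if
some $r_i$ exceeds $D$. The remaining $\xi$ have measure $\ll(D^2/KR)^3\ll D^9/R^6$, and there
we use $\Psi\lesssim R^3$. By Lemma \ref{Fb}, the integral in \eqref{cs} is
$$
\lesssim R^9/D+R^9D^9/Q^2\ll R^9/D.
$$
Thus $\Sigma\lesssim R^9D^{-1/2}=R^9R_1^{-1/30}$. This proves \eqref{bal}, and with it
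Proposition \ref{minor}.

\section{The equation $z_1s_1^2+z_2s_2^2+z_3s_3^2=0$}\label{core}

Let $S_i\geq1$ satisfy $S_2\leq LS_1$ and $S_1\leq LS_3$, and put $Z_i=S/S_i^2$. Let $q,k$ be
integers with $1\leq q,|k|\leq L$. Let $\chi$ be periodic modulo $q$ on $\Z^8$, with
$|\chi|\leq1$. Let $\Omega$ be $L$-smooth on $\R^6$, vanishing unless its first three
arguments are at least $1/L$. We consider
$$
\mcal{K}=\sum\chi(\s,\z,b_1,b_2)\,e\Big(\frac{kz_3b_1}{qs_2}\Big)\,
\Omega\Big(\frac{s_1}{S_1},\frac{s_2}{S_2},\frac{s_3}{S_3},
\frac{z_1}{Z_1},\frac{z_2}{Z_2},\frac{z_3}{Z_3}\Big),
$$
summed over pairwise coprime $s_i\in\N$, non-zero $z_i\in\Z$, and $b_1,b_2\in\Z$ such that
$$
z_1s_1^2+z_2s_2^2+z_3s_3^2=0,\qquad b_1s_1+b_2s_2=s_3,\qquad0\leq b_1<qs_2.
$$
Each $\s$ gives $q$ pairs $(b_1,b_2)$, and $Z=S$. So Lemma \ref{tri}, with $U_i=1$, shows that
$\mcal{K}\lesssim S$. We need the following improvement.

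\begin{pro}\label{key}
There is an absolute $\delta>0$ such that $\mcal{K}\lesssim SZ_1^{-\delta}$.
\end{pro}

We may suppose that $L$ is at most a small power of $Z_1$, and that $Z_3\geq1/L$. We may also
suppose that $\Omega$ vanishes unless all $|z_i|\geq Z_i/L$. Indeed, inserting the factor
$\prod(1-\kappa(Dz_i/Z_i))$ costs $\lesssim SD^{-1/2}$, by Lemma \ref{tri}. One then applies
the restricted statement with $(LD)^C$ in place of $L$, taking $D$ to be a small power of $Z_1$.

\subsection{A family of bilinear equations}

Write $N=z_3$, and let
$$
\langle\x,\y\rangle=x_1y_3+x_3y_1-2Nx_2y_2=\x^TG_N\y.
$$
The symmetric matrix $G_N$ has determinant $2N$, and one of its $2\times2$ minors is $\pm1$.
With a triple $(N,\x,\y)$ we associate
\begin{gather*}
s_1=y_1,\quad s_2=x_1,\quad s_3=x_2y_1-x_1y_2,\quad b_1=x_2,\quad b_2=-y_2,\\
z_1=x_1x_3-Nx_2^2,\quad z_2=y_1y_3-Ny_2^2,\quad z_3=N.
\end{gather*}
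Then $s_3=b_1s_1+b_2s_2$, and we have the identity
$$
z_1s_1^2+z_2s_2^2+z_3s_3^2=x_1y_1\langle\x,\y\rangle.
$$
Conversely, in any term of $\mcal{K}$ we have $s_2\mid z_1+Nb_1^2$ and $s_1\mid z_2+Nb_2^2$,
since $\gcd(s_1,s_2)=1$. So $\mcal{K}$ is a sum over the integer triples $(N,\x,\y)$ with
$\langle\x,\y\rangle=0$ and $0\leq x_2<qx_1$, for which the $s_i$ are pairwise coprime. Let
$\iota(\x,\y)$ be the indicator function of this last condition.

The unipotent maps
$$
n_\theta\x=(x_1,\ x_2-\theta x_1,\ x_3-2N\theta x_2+N\theta^2x_1)\qquad(\theta\in\R)
$$
form a group. Acting on both $\x$ and $\y$, they preserve $\langle\x,\y\rangle$, $\s$ and $\z$.
The summand of $\mcal{K}$ is invariant under $n_q$.

Since $S_2/Z_3=S_3/S_1\geq1/L$, we can choose $1\leq R\leq R_1\leq R_2$ with
$$
R^3\approx Z_3,\qquad R_1\approx S_2/R^2,\qquad R_2\approx S_1/R^2.
$$
Then $|N|\approx R^3$, and
\begin{equation}\label{sizes}
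RR_1R_2\approx S_3,\qquad RR_i^2\approx Z_i\ \ (i=1,2),\qquad R^5R_1^2R_2^2\approx S.
\end{equation}
In particular $R_1\gtrsim Z_1^{1/3}$. Put
$g_\theta=\mathrm{diag}(R^{-2},R,R)\,n_\theta\in\mathrm{SL}_3(\R)$. Then
\begin{equation}\label{J}
G_N=R\,g_\theta^TJg_\theta,\qquad |J|,|J^{-1}|\lesssim1,
\end{equation}
where $J$ is $G_N$ with $N$ replaced by $N/R^3$.

Let $\psi$ be a fixed smooth function of compact support with $\int\psi=1$. We multiply the
summand of $\mcal{K}$ by $R^3\int_\R\psi(R^3(x_2/x_1-\theta))\d\theta=1$ and use the
invariance under $n_q$. This removes the condition $0\leq x_2<qx_1$, and gives
\begin{equation}\label{unfold}
\mcal{K}=R^3\sum_N\int_0^qe\Big(\frac{kN\theta}{q}\Big)\sum_{\langle\x,\y\rangle=0}
\iota(\x,\y)\chi_N(\x,\y)W_N\Big(\frac{g_\theta\x}{R_1},\frac{g_\theta\y}{R_2}\Big)\d\theta.
\end{equation}
Here $\chi_N$ is periodic modulo $q$, and
$$
W_N(\xi,\xi')=\psi(\xi_2/\xi_1)\,e\Big(\frac{kN\xi_2}{qR^3\xi_1}\Big)\,\Omega,
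$$
with $\Omega$ evaluated at $s_1=R^2R_2\xi_1'$, $s_2=R^2R_1\xi_1$,
$s_3=RR_1R_2(\xi_2\xi_1'-\xi_1\xi_2')$, $z_1=\frac12RR_1^2\xi^TJ\xi$,
$z_2=\frac12RR_2^2\xi'^TJ\xi'$ and $z_3=N$. On its support $\xi_1,\xi_1'\approx1$. By
\eqref{sizes}, the factor $\psi$ and the ranges of $s_3,z_1,z_2$ show in turn that
$\xi_2,\xi_2',\xi_3,\xi_3'\lesssim1$. Hence $W_N$ is tame. Neither $W_N$ nor $\chi_N$ depends
on $\theta$.

Let $D$ be a small power of $Z_1$. We divide $[0,q]$ into $|kN|$ intervals $I$ of length
$q/|kN|\approx R^{-3}$, so that
\begin{equation}\label{zero}
\int_Ie(kN\theta/q)\d\theta=0.
\end{equation}
Call $I$ \emph{bad} if for every $\theta\in I$ the lattice $g_\theta\Z^3$ has a non-zero
vector of norm less than $1/D$, and \emph{good} otherwise.

\begin{lem}\label{bad}
The bad intervals contribute $\lesssim S/D$ to \eqref{unfold}.
\end{lem}

\begin{proof}
We first bound the inner sum for arbitrary $N,\theta$. If $\iota=1$ then $\x,\y$ are primitive,
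and $h=\gcd(G_N\x)$ divides $\gcd(x_1,2N)$. Given $\x$, the vector $g_\theta\y$ lies in a
lattice of rank $2$ and determinant $\approx RR_1/h$, by \eqref{J}. So there are
$\lesssim hR_2^2/(RR_1)$ choices for $\y$. We have $0<x_1\lesssim R^2R_1$, and each $x_1$
allows $\lesssim(R_1/R)^2$ pairs $(x_2,x_3)$. Thus $\sum_\x h\lesssim R_1^3$, and the inner
sum is $\lesssim R_1^2R_2^2/R$.

Suppose now that $0<|g_\theta\x|<1/D$. Then $x_1\neq0$, and we may assume that
$$
1\leq x_1\leq R^2/D,\qquad|\theta-x_2/x_1|<1/(DRx_1),\qquad x_1x_3-Nx_2^2\lesssim R/D^2.
$$
Given $x_1,x_2$, the last condition allows
$\lesssim R^3x_1^{-1}(\gcd(x_1,x_2^2)+R/D^2)$ values of $N$. Moreover $x_2\ll qx_1$, and
$\sum_{x_2}\gcd(x_1,x_2^2)\lesssim x_1^{3/2}$. The bad intervals, for all $N$ together,
therefore have length
$$
\lesssim\sum_{x_1\leq R^2/D}\frac{R^2}{Dx_1^2}\Big(x_1^{3/2}+\frac{x_1R}{D^2}\Big)
\lesssim\frac{R^3}{D}.
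$$
The lemma follows from \eqref{sizes}.
\end{proof}

Next we treat the coprimality condition. Put
$$
\iota_D=\prod_{i<j}\ \sum_{m\mid\gcd(s_i,s_j),\ m\leq D}\mu(m).
$$

\begin{lem}\label{cop}
Replacing $\iota$ by $\iota_D$ on the good intervals changes \eqref{unfold} by
$\lesssim SD^{-1/8}$.
\end{lem}

\begin{proof}
We take absolute values and reverse the passage to \eqref{unfold}. It then suffices to count
the triples $(N,\x,\y)$ with $\langle\x,\y\rangle=0$, $0\leq x_2<qx_1$ and $\Omega\neq0$, for
which some $\gcd(s_i,s_j)$ exceeds $D$. Let $m=\gcd(s_1,s_2)$. Then $m\mid s_3$, and we write
$\s=m\s'$. For given $\s,\z$ the triple is determined by $(b_1,b_2)$, which has the form
$(b_1^0+\ell s_2',b_2^0-\ell s_1')$ with $\ell$ in an interval of length $qm$.

Suppose that $m\leq D^{1/4}$. By symmetry we may assume that $n=\gcd(s_1',s_3')>D^{3/4}$. Then
$n^2\mid z_2$, and Lemma \ref{tri} applied to $(s_1'/n,s_2',s_3'/n)$ and $(z_1,z_2/n^2,z_3)$
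shows that there are $\lesssim S/n^2$ pairs $(\s',\z)$. Summing over $n,m,\ell$ gives
$\lesssim SD^{-1/4}$.

Suppose instead that $m$ has dyadic size $M\gg D^{1/4}$. Modulo $m$ we have
$$
Nb_1^2\equiv-z_1,\qquad Nb_2^2\equiv-z_2,\qquad2Nb_1b_2\equiv0.
$$
So $m\mid2z_1z_2$, and $\z$ determines $\lesssim1$ values of $m$. Also $h=\gcd(m,N)$ divides
$\z$. If $p^a\,\|\,m$, then one of $s_1',s_2'$ is prime to $p$, so that $\ell$ modulo $p^a$ is
determined by one of $b_2,b_1$. The corresponding congruence has at most
$4(p^a\gcd(N,p^a))^{1/2}$ solutions. Hence there are $\lesssim(Mh)^{1/2}$ values of $\ell$.
Applying Lemma \ref{tri} to $\s'$ and $\z/h$, we obtain the bound
$$
\lesssim\sum_h(Mh)^{1/2}\Big(\frac{S}{Mh^2}+\frac{S}{(Mh)^{3/2}}\Big)\lesssim SM^{-1/2}.
\qedhere
$$
\end{proof}

\subsection{Proof of Proposition \ref{key}}

Expanding $\iota_D$, we are left with at most $D^3$ expressions of the shape \eqref{unfold},
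restricted to the good intervals. In each of them $\iota\chi_N$ is replaced by a bounded
function $\chi_N'$, periodic to a modulus at most $qD^3$ and independent of $\theta$. For the
rest of the proof we replace $L$ by $LD$.

If $|\theta-\theta'|\lesssim R^{-3}$ then $|g_\theta g_{\theta'}^{-1}|\lesssim1$. So by
reduction theory, each good interval $I$ has a matrix $\gamma\in\mathrm{SL}_3(\Z)$ with
$$
|g_\theta\gamma|\lesssim1,\qquad|(g_\theta\gamma)^{-1}|\lesssim1\qquad(\theta\in I).
$$
Put $G=\gamma^TG_N\gamma$. By \eqref{J} we have $G\in\mcal{G}$, with $L^C$ in place of $L$.
After the substitution $(\x,\y)\mapsto(\gamma\x,\gamma\y)$, the inner sum becomes
$$
\int_0^1\sum_{\x,\y}f(\x,\y)e(\al\x^TG\y)\d\al
$$
for a test function $f$, again with parameter $L^C$.

Consider a major arc, and write $\al=a/r+\beta$. We split $\x,\y$ into residue classes to a
modulus $\lesssim Q$ and apply Poisson summation. Each differentiation of the weight,
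including the factor $e(\beta\x^TG\y)$, gains a factor $\lesssim Q/R_1$. Since $Q^2/R_1=1/Q$
and $L$ is a small power of $Q$, the non-zero frequencies are negligible. In the original
coordinates, the zero frequency is the mean value of the periodic function
$\chi_N'(\x,\y)e(a\langle\x,\y\rangle/r)$, multiplied by
$$
\iint W_N(g_\theta\x/R_1,g_\theta\y/R_2)\,e(\beta\langle\x,\y\rangle)\d\x\d\y.
$$
This is independent of $\theta$, because $n_\theta$ preserves both the measure and the form.
By \eqref{zero}, the major arcs make a negligible contribution.

For the minor arcs, we claim that each $G$ comes from $\lesssim1$ pairs $(N,I)$. Certainly
$N=\frac12\det G$. The vector $\ma{n}=\gamma^{-1}\ma{e}_3$ is primitive, with
$\ma{n}^TG\ma{n}=0$ and $|\ma{n}|\lesssim|g_\theta\ma{e}_3|=R$. By Lemma \ref{conic} there are
$\lesssim1$ such vectors.

Suppose that $I$ and $I'$ give the same $G$ and $\ma{n}$. Then $\sigma=\gamma'\gamma^{-1}$
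preserves the form and fixes $\ma{e}_3$, so it preserves $x_1=\langle\x,\ma{e}_3\rangle$. As
$\det\sigma=1$, it sends $x_2$ to $x_2-tx_1$ for some $t\in\Z$, and it follows that
$\sigma=n_t$. For $\theta\in I$ and $\theta'\in I'$, the matrix
$$
(g_{\theta'}\gamma')(g_\theta\gamma)^{-1}=g_{\theta'+t}g_\theta^{-1}
$$
has norm $\lesssim1$, and one of its entries is $-R^3(\theta'+t-\theta)$. Hence
$\|\theta'-\theta\|\lesssim R^{-3}$, and the claim follows.

Each interval has length $\lesssim R^{-3}$. Thus Proposition \ref{minor} and \eqref{sizes} show
that the minor arcs contribute $\lesssim SR_1^{-\delta}$. Reverting to the original $L$, we
have proved that
$$
\mcal{K}\ll L^CSD^{-1/8}+(LD)^CSZ_1^{-\delta}.
$$
Proposition \ref{key} follows on taking $D$ to be a sufficiently small power of $Z_1$.

\section{Passage to the universal torsor}\label{torsor}

For $\eta=(s_0,\ma{u},\s)\in\N^7$ and $\y\in\Z^3$ we write $u=u_1u_2u_3$, $s=s_1s_2s_3$ and
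$$
A_i=u_is_i^2,\qquad A=A_1A_2A_3,\qquad t_0=s_0us,\qquad t_i=A_iy_i,\qquad Y_i=t_0/A_i.
$$
Thus \eqref{ut} reads $t_0=t_1+t_2+t_3$, and we have
\begin{equation}\label{YY}
Y_1Y_2Y_3=s_0^3u^2s,\qquad Y_iY_j=s_0^2uA_k.
\end{equation}
Let $\mcal{H}$ be the set of $\eta$ for which the $u_i$ are square-free and the $A_i$ are
pairwise coprime. For $\xi\in\R^3$ put $\xi_0=\xi_1+\xi_2+\xi_3$ and
$$
\mcal{N}(\xi)=\max\{\xi_0^2|\xi_1|,\xi_0^2|\xi_2|,\xi_0^2|\xi_3|,|\xi_1\xi_2\xi_3|\}.
$$
The next result is the parametrisation of \cite[\S4]{br}. The count there carries a factor
$\frac14$, which should be omitted. As this matters for us, we include a proof.

\begin{lem}\label{base}
The points of $U(\Q)$ are in bijection with the solutions $\eta\in\mcal{H}$, $\y\in\Z^3$ of
\eqref{ut} for which $y_i\neq0$ and $\gcd(y_i,s_0us_js_k)=1$ for all $i$. The corresponding
point is
\begin{equation}\label{pt}
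\x=(s_0^2ut_1,\ s_0^2ut_2,\ s_0^2ut_3,\ y_1y_2y_3),
\end{equation}
and its height is $\mcal{N}(\ma{t})/A$, where $\ma{t}=(t_1,t_2,t_3)$.
\end{lem}

\begin{proof}
Projection from the singular point identifies $U(\Q)$ with the primitive $\ma{t}\in\Z^3$ such
that $t_1t_2t_3\neq0$ and $t_0=t_1+t_2+t_3>0$. The inverse map is
$\ma{t}\mapsto[t_0^2\ma{t},t_1t_2t_3]$. A prime factor of $t_0$ divides at most one of
$t_1,t_2,t_3$. So the integers $A_i=\gcd(t_0^2,t_i)$ are pairwise coprime, and their product
is the greatest common divisor of the four coordinates.

Write $A_i=u_is_i^2$ with $u_i$ square-free. Then $u_is_i\mid t_0$, so that $t_0=s_0us$ and
$t_i=A_iy_i$. The relation $\gcd(t_0^2/A_i,y_i)=1$ is the stated coprimality condition.
Conversely that condition gives $A_i=\gcd(t_0^2,t_i)$, and hence that $\ma{t}$ is primitive.
\end{proof}

With $T=(AB)^{1/3}$, the height condition becomes $\mcal{N}(\ma{t}/T)\leq1$. The non-compact
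part of this region is dealt with by the differencing argument of \cite[\S6]{br}.

\begin{lem}\label{cusp}
Let $0<\tau\leq1$. At most $\tau B^{1+o(1)}$ points of height at most $B$ have $t_0\leq\tau T$.
\end{lem}

\begin{proof}
Restrict $s_0,u_i,s_i,|t_i|$ to dyadic ranges of sizes $S_0,U_i,S_i,T_i$. Then
$S_0^3U^2S\ll\tau^3B$. For each $\eta$ we fix one solution $\hat\y$, if there is any, and count
the differences $\z=\y-\hat\y$. They satisfy $\sum A_iz_i=0$ and $z_i\ll T_i/A_i$, where
$\prod(T_i/A_i)\ll B$.

The case $\z=\ma{0}$ contributes $O(S_0US)=O(\tau^3B)$. By Lemma \ref{tri}, the case
$z_1z_2z_3\neq0$ contributes at most
$$
B^{o(1)}S_0\big(U^{2/3}S^{1/3}B^{2/3}+US^{1/2}B^{1/2}\big)\leq\tau B^{1+o(1)}.
$$
If $z_1=0$ and $\z\neq\ma{0}$, then $A_3\mid z_2$ and $A_2\mid z_3$. As $T_1\gg A_1$, there are
$O(T_1\min\{T_2,T_3\}/A)$ such $\z$. Now $T_1T_2T_3\ll T^3$ and $T_1\ll T+\max\{T_2,T_3\}$. On
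comparing $\max\{T_2,T_3\}$ with $T$, we see that $T_1\min\{T_2,T_3\}\ll T^2$. There are
$O(\tau T)$ values of $\eta$, so this case contributes $O(\tau T^3/A)=O(\tau B)$.
\end{proof}

Now fix a large $B_0$, let $B_0/2\leq B\leq8B_0$, and take $L=B_0^\ve$ for a small absolute
$\ve>0$. Choose a tame function $0\leq w\leq1$ on $\R^3$, independent of $B$, which equals $1$
if $\mcal{N}(\xi)\leq1$ and $\xi_0\geq2/L$, and which vanishes unless
$\mcal{N}(\xi)\leq1+1/L$ and $\xi_0\geq1/L$. This is possible because the latter conditions
imply $\xi_0\ll1$ and $|\xi|\ll L^2$.

For $\ma{d}\in\N^3$ let $\mcal{H}_{\ma{d}}$ be the set of $\eta\in\mcal{H}$ with
$d_i\mid s_0us_js_k$ for all $i$. Define
$$
N_{\ma{d}}(B)=\sum_{\eta\in\mcal{H}_{\ma{d}}}\sum_{\y}w(\ma{t}/T),\qquad
N^*(B)=\sum_{d_1,d_2,d_3\leq L}\mu(d_1)\mu(d_2)\mu(d_3)N_{\ma{d}}(B),
$$
where $\y$ runs over the solutions of \eqref{ut} with $y_i\neq0$ and $d_i\mid y_i$ for all $i$.

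\begin{lem}\label{sieve}
We have
$$
N_{U,H}(B)-B^{1+o(1)}L^{-1/2}\leq N^*(B)\leq N_{U,H}\big((1+1/L)B\big)+B^{1+o(1)}L^{-1/2}.
$$
\end{lem}

\begin{proof}
Without the restriction $d_i\leq L$, this follows from M\"obius inversion and Lemmas
\ref{base} and \ref{cusp}. It remains to count the pairs $(\eta,\y)$ that occur with some
square-free $d_i>L$. We relate them to points of smaller height, as is also done for the
Cayley cubic in \cite{zhao}.

The vector \eqref{pt} has non-zero coordinates and $|\x|\leq2B$. It determines $(\eta,\y)$ up
to $B^{o(1)}$ possibilities. We claim that $d_i\mid\x$. For if $p\mid d_1$, say, then
$p\mid x_4$. Moreover either $p\mid s_0u$, or $p$ divides one of $s_2,s_3$ and hence, by
\eqref{ut}, all of $t_1,t_2,t_3$. Thus $\x=m\x'$, with $\x'$ primitive and $m>L$.

No prime $p$ can divide each of $x_1,\ldots,x_4$ exactly once. For it would divide just one of
the $y_i$, say $y_1$. Then $p\nmid s_0u$, by considering $x_1$, and so $x_2$ would have even
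valuation. Hence $m$ is the product of a divisor of $x_1'x_2'x_3'x_4'$ and a square-full
number. For given $\x'$ there are at most $M^{1/2}B^{o(1)}$ such $m$ of dyadic size $M$. By
\eqref{order} there are at most $B^{1+o(1)}/M$ vectors $\x'$, and the lemma follows.
\end{proof}

The theorem will be deduced from the following result, to be proved in \S\ref{main}.

\begin{pro}\label{local}
Let $\ve$ be sufficiently small and let $d_i\leq L$. There is a real polynomial $P_{\ma{d}}$ of
degree at most $7$, depending on $B_0$, such that
$$
N_{\ma{d}}(B)=BP_{\ma{d}}(\log B)+O(BL^{-4})\qquad(B_0/2\leq B\leq8B_0).
$$
\end{pro}

\section{The error term}

In this section $L\gg B^\ve$ is again arbitrary. Let $d_i\leq L$, put $q=d_1d_2d_3$, and define
$$
\rho(\eta,y_3)=q^{-1}\#\{y_1,y_2\bmod q:\ t_1+t_2+t_3\equiv t_0\bmod q,\ d_i\mid y_i
\text{ for all }i\}.
$$
This is periodic modulo $q$ in all its arguments. Consider a box in which $s_0,u_i,s_i$ lie
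within a factor $2$ of $S_0,U_i,S_i$. Let $W(\eta,\y)$ be an $L$-smooth function of the ten
ratios $s_0/S_0$, $u_i/U_i$, $s_i/S_i$, $y_i/Y_i$, which vanishes for $\eta$ outside the box.

\begin{pro}\label{pois}
There is an absolute $\delta>0$ with the following property. Suppose that $L\leq K^\delta$,
and that throughout the box $B/L\leq Y_1Y_2Y_3\leq LB$ and $Y_1,Y_2\gg\max\{K,Y_3\}$. Then
$$
\sum_{\eta\in\mcal{H}_{\ma{d}}}\sum_{\y}W(\eta,\y)
=\sum_{\eta\in\mcal{H}_{\ma{d}}}\sum_{y_3\in\Z}\frac{\rho(\eta,y_3)}{A_2}\int_\R W(\eta,\y)\d y_1
+O(L^CBK^{-\delta}).
$$
On the left $\y$ runs over all integer solutions of \eqref{ut} with $d_i\mid y_i$, and on the
right $y_2\in\R$ is determined by \eqref{ut}.
\end{pro}

\begin{proof}
The statement is symmetric in the indices $1,2$, so we may assume that $Y_1\ll Y_2$. Fix
$\eta$ and choose integers with $b_1s_1+b_2s_2=s_3$. The solutions of \eqref{ut} form the coset
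$\y^0+\Lambda$, where
$$
\y^0=(s_0u_2u_3s_2b_1,\ s_0u_1u_3s_1b_2,\ 0),\qquad
\Lambda=\Big\{\z\in\Z^3:\sum A_iz_i=0\Big\}.
$$
Put $\{\z,\y\}=(z_3y_1-z_1y_3)/A_2$. For $\z,\lambda\in\Lambda$ we have
$\z\times\lambda=\{\z,\lambda\}(A_1,A_2,A_3)$, so this pairing is unimodular on $\Lambda$. Also
$\{\z,\y^0\}=s_0u_3z_3b_1/s_2$. Poisson summation on each coset of $q\Lambda$ gives
\begin{equation}\label{dual}
\sum_\y W(\eta,\y)=\sum_{\z\in\Lambda}\chi(\z)\,e\Big(-\frac{s_0u_3z_3b_1}{qs_2}\Big)\,
\frac1{A_2}\iint W(\eta,\y)\,e\Big(\frac{\{\z,\y\}}q\Big)\d y_1\d y_3,
\end{equation}
where $\chi(\z)=q^{-2}\sum e(-\{\z,\lambda\}/q)$, summed over the $\lambda\in\Lambda/q\Lambda$
with $d_i\mid y_i^0+\lambda_i$ for all $i$. Thus $|\chi|\leq1$. Since $(A_1,A_2,A_3)$ is
primitive, $\chi$ depends only on $\eta,b_1,b_2,\z$ modulo $q$.

The terms with $z_3=0$ have $\z=m(A_2,-A_1,0)$ and $\{\z,\y\}=-my_3$. By Poisson summation in
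$y_3$, they add up to the stated main term.

Let $E=Y_1Y_3/A_2=s_0^2u$. The last factor in \eqref{dual} is $E$ times the Fourier transform
of a tame function, evaluated at $q^{-1}E(z_3/Y_3,-z_1/Y_1)$. So it is $\lesssim E$, and we may
assume that $z_i\lesssim Y_i/E$ for $i=1,3$, and hence also for $i=2$. If $z_3\neq0$ and
$z_1z_2=0$, then $A_2\mid z_3$ or $A_1\mid z_3$. In that case
$E|z_3|/Y_3\geq\min\{Y_1,Y_2\}\gg K$, and the contribution is negligible.

It remains to treat $z_1z_2z_3\neq0$. We have $B\approx S_0^3U^2S$, by \eqref{YY}. Lemma
\ref{tri}, with $Z\approx S/(S_0^3U)$, shows that the total contribution is
$$
\lesssim S_0^3U\big(S_0^{-2}S+S_0^{-3/2}U^{1/2}S\big)\lesssim B(S_0U)^{-1/2}.
$$
Let $D$ be a small power of $K$. We are done if $S_0U>D$.

Otherwise we fix $s_0$ and $\ma{u}$, and put $z_i'=u_iz_i$, $q'=qu$ and $k=-s_0u$. Then
$\sum z_i's_i^2=0$, and the phase in \eqref{dual} is $e(kz_3'b_1/(q's_2))$. The conditions
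$u_i\mid z_i'$ and $\eta\in\mcal{H}_{\ma{d}}$ amount to congruences modulo $q'$, together with
the pairwise coprimality of the $s_i$. Since $u_iY_i/E=s/(s_0s_i^2)$, the last factor in
\eqref{dual} is, up to a negligible error, an $(LD)^C$-smooth function of the ratios $s_i/S_i$
and $z_i'/Z_i$, where $Z_i=S/S_i^2$. Moreover $Z_i\ll Y_i\ll DZ_i$, whence $S_2\ll DS_1$,
$S_1\ll DS_3$ and $Z_1\gg K/D$.

We average over the $q'$ choices of $(b_1,b_2)$ with $0\leq b_1<q's_2$. The result is a sum of
the type $\mcal{K}$, with $(LD)^C$ in place of $L$. By Proposition \ref{key} the total
contribution is $O((LD)^CBK^{-\delta})$, which suffices if $D$ is a small enough power of $K$.
\end{proof}

\section{The main term}\label{main}

We return to the setting of Proposition \ref{local}, with $L=B_0^\ve$ and
$B_0/2\leq B\leq8B_0$. Note that $\xi_0=t_0/T=(Y_1Y_2Y_3/B)^{1/3}$ and $t_i/T=\xi_0y_i/Y_i$.
On the support of $w$ we have $Y_1Y_2Y_3\approx B$ and $t_i\lesssim t_0$. Two more lemmas are
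needed. The first allows us to include solutions with a vanishing coordinate.

\begin{lem}\label{vanish}
Let $K\geq1$. There are $\lesssim B/K$ solutions of \eqref{ut} with $\eta\in\mcal{H}$,
$w(\ma{t}/T)\neq0$ and $y_1y_2y_3=0$, such that $Y_i\geq K$ whenever $y_i=0$.
\end{lem}

\begin{proof}
We work in a dyadic box. If $y_1=0$ and $y_2y_3\neq0$, then $t_2+t_3=t_0$ forces
$t_i=u_2u_3s_2s_3n_i$ for $i=2,3$, where
$$
s_i\mid n_i,\qquad n_2+n_3=s_0u_1s_1,\qquad0<|n_i|\lesssim S_0U_1S_1.
$$
By the divisor bound, $u_2,u_3,n_2,n_3$ determine $\lesssim1$ solutions. So by \eqref{YY} there
are $\lesssim U_2U_3(S_0U_1S_1)^2\asymp Y_2Y_3\lesssim B/K$ in all.

If $y_1=y_2=0$, then $A_3\mid t_0$ and hence $s_3\mid s_0$. The number of solutions is then
$\lesssim S_0US_1S_2\approx B/(S_0^2US_3)\ll B(Y_1Y_2)^{-1/2}\ll B/K$.
\end{proof}

\begin{lem}\label{poly}
There is an absolute $\delta>0$ with the following property. Let $L\leq K\leq B_0^\delta$, and
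let $\rho$ be periodic on $\Z^7$ to a modulus at most $K$, with $|\rho|\leq K$. Let
$\Phi(v_0,\ldots,v_3)$ satisfy $\partial^\nu\Phi\ll_\nu K^{1+|\nu|}$ and vanish for
$|v_0|\geq\log K$. For $1\leq i\leq3$, suppose that $\Phi$ vanishes for $v_i\leq-\log K$ and is
independent of $v_i$ for $v_i\geq\log K$. Then, for $B_0/2\leq B\leq8B_0$, the sum
$$
\sum_{\eta\in\mcal{H}}\frac{\rho(\eta)}{t_0}\,
\Phi\Big(\log\frac{Y_1Y_2Y_3}B,\log Y_1,\log Y_2,\log Y_3\Big)
$$
is within $O(K^CB_0^{-\delta})$ of a polynomial in $\log B$ of degree at most $7$.
\end{lem}

\begin{proof}
Let $D=B_0^\delta$. The indicator function of $\mcal{H}$ is
$$
\prod_i\sum_{m^2\mid u_i}\mu(m)\prod_{i<j}\ \sum_{m\mid\gcd(u_is_i,u_js_j)}\mu(m).
$$
Since $t_0$ is the product of the seven coordinates of $\eta$, restricting each sum to
$m\leq D$ costs at most $K^CB^{o(1)}\sum_{m>D}m^{-2}\ll K^C/D$. We are left with at most $D^6$
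sums over all of $\N^7$, each with a coefficient that is periodic to a modulus at most $D^{10}$.

For each coordinate $\eta_j$ we insert $1=\kappa(\eta_j/D^{20})+(1-\kappa(\eta_j/D^{20}))$. The
coordinates carrying the first weight are regarded as fixed. If all seven are of this kind
then $\Phi=0$, provided that $\delta$ is small. For the other coordinates, $n$ in number,
Poisson summation replaces the sums over residue classes by integrals, with negligible error.
In logarithmic coordinates, we obtain a linear combination, with coefficients independent of
$B$, of integrals
\begin{equation}\label{int}
\int_{\R^n}\Psi\big(\ell_0(\ma{v})-\log B,\ell_1(\ma{v}),\ldots,\ell_{n+3}(\ma{v})\big)\d\ma{v}.
\end{equation}
The linear forms $\ell_i$ come from a fixed finite list. By \eqref{YY} the form $\ell_0$ has
positive coefficients, and the others include the $n$ coordinates. For some $\lambda\ll\log D$,
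the smooth function $\Psi$ vanishes when any argument is below $-\lambda$ or the first is above
$\lambda$, and it is independent of any argument that is above $\lambda$.

Let $\Psi'$ be the derivative of $\Psi$ taken once in each argument. It is supported in
$[-\lambda,\lambda]^{n+4}$. Writing $\Psi$ as an integral of $\Psi'$, we see that \eqref{int}
equals
$$
-\int\Psi'(c_0,\ma{c})\,V(\log B+c_0,\ma{c})\d c_0\d\ma{c},
$$
where $V(b,\ma{c})$ is the volume of the polytope $\ell_0(\ma{v})\leq b$,
$\ell_i(\ma{v})\geq c_i$ $(i\geq1)$.

There are finitely many fixed hyperplanes through the origin of $(b,\ma{c})$-space, such that
on each component of their complement the polytope has constant combinatorial type and vertices
linear in $(b,\ma{c})$. On each component $V$ is therefore a polynomial of degree at most $n$.
For $|c_0|,|\ma{c}|\leq\lambda$ and $\delta$ small, the point $(\log B+c_0,\ma{c})$ crosses none
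of the hyperplanes as $B$ varies in our range. Hence \eqref{int} is a polynomial in $\log B$
there.
\end{proof}

\subsection{Proof of Proposition \ref{local}}

Put $K_1=L^{C_1}$ and $K_2=K_1^{C_2}$. The absolute constants $C_1,C_2$ will be large, and $\ve$
will be small in terms of them. We split $N_{\ma{d}}(B)$ using the weights
$$
\pi_0=\prod_i\big(1-\kappa(Y_i/K_1)\big),\qquad
\pi_k=\kappa(Y_k/K_1)\big(1-\kappa(Y_i/K_2)\big)\big(1-\kappa(Y_j/K_2)\big),
$$
for $1\leq k\leq3$, and $\pi_*=1-\pi_0-\pi_1-\pi_2-\pi_3$. They do not depend on $B$. Note that
$\pi_*=0$ if two of the $Y_i$ are at least $2K_2$. Let
$$
J(\xi_0,\xi_3)=\int_\R w(\xi_1,\xi_0-\xi_1-\xi_3,\xi_3)\d\xi_1,\qquad
J(\xi_0)=\int_\R J(\xi_0,\xi_3)\d\xi_3.
$$

\emph{The weight $\pi_0$.} By Lemma \ref{vanish} we may drop the conditions $y_i\neq0$, at a
cost $\lesssim B/K_1$. We make a smooth dyadic partition of $\eta$. In each box we label the
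indices so that $Y_3\ll Y_1,Y_2$, and apply Proposition \ref{pois} with parameters $L^C$ and
$K_1$. Since $Y_3\gg K_1$, Poisson summation allows us to replace the sum over $y_3$ by an
integral, and $\rho(\eta,y_3)$ by its mean value $\rho(\eta)$. The resulting expression does not
depend on the labelling. As $T^2/A=B\xi_0/t_0$, the contribution is
$$
B\sum_{\eta\in\mcal{H}_{\ma{d}}}\frac{\rho(\eta)}{t_0}\,\xi_0J(\xi_0)\,\pi_0
+O(L^CBK_1^{-\delta}).
$$

\emph{The weights $\pi_k$.} By symmetry we may take $k=3$. We impose the condition $y_3\neq0$
through the factor $1-\kappa(2y_3)$, and drop the conditions $y_1,y_2\neq0$ by Lemma
\ref{vanish}. Since $Y_3\leq2K_1$, we can apply Proposition \ref{pois} in each dyadic box with
parameters $K_1^C$ and $K_2$. As $T/(A_1A_2)=B\xi_0^2/(t_0Y_3)$, the contribution is
$$
B\sum_{0<|y_3|\lesssim K_1}\ \sum_{\eta\in\mcal{H}_{\ma{d}}}\frac{\rho(\eta,y_3)}{t_0}\,
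\frac{\xi_0^2}{Y_3}J\Big(\xi_0,\frac{\xi_0y_3}{Y_3}\Big)\pi_3+O(K_1^CBK_2^{-\delta}).
$$
The summand vanishes unless $Y_3\gtrsim1$.

In both cases the passage from $\mcal{H}$ to $\mcal{H}_{\ma{d}}$ imposes only congruences modulo
$d_1d_2d_3$. So Lemma \ref{poly} applies to each sum over $\eta$, with $K=K_2^C$.

\emph{The weight $\pi_*$.} Here two of the $Y_i$, say $Y_1$ and $Y_2$, are less than $2K_2$. Then
$Y_3>2K_2$, so $\pi_*$ is a function of $Y_1,Y_2$ alone. By \eqref{YY}, the variables
$s_0,\ma{u},s_3,y_1,y_2$ are all $O(K_2^C)$, and we fix them. The equation \eqref{ut} then
determines $y_3$.

The remaining conditions on $(s_1,s_2)$ are congruences to a modulus $O(K_2^C)$, the condition
$\gcd(s_1,s_2)=1$, and $y_3\neq0$. The last of these excludes only the zeros of a non-zero binary
quadratic form. Now $Y_1$ and $Y_2$ are constant multiples of $s_2/s_1$ and $s_1/s_2$, and
$\ma{t}/T$ is a function of $(s_1,s_2)/\sqrt B$. Hence the weight is a $K_2^C$-smooth function of
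$(s_1,s_2)/\sqrt B$, which does not otherwise depend on $B$. By M\"obius inversion and the
elementary count of lattice points, the total contribution is $cB+O(K_2^CB^{1/2})$, with $c$
independent of $B$.

Altogether, $N_{\ma{d}}(B)=BP_{\ma{d}}(\log B)$ with an error
$$
\ll B\big(L^CK_1^{-\delta}+K_1^CK_2^{-\delta}+K_2^CB^{-\delta}\big).
$$
This is $O(BL^{-4})$ if we choose $C_1$, $C_2$ and $\ve$ suitably, in that order. Proposition
\ref{local} is proved.

\subsection{Proof of the theorem}

Summing Proposition \ref{local} over $\ma{d}$ gives $N^*(B)=BP_{B_0}(\log B)+O(B/L)$ for
$B_0/2\leq B\leq8B_0$, where $P_{B_0}$ has degree at most $7$. By Lemma \ref{sieve} and
\eqref{order}, we have $|P_{B_0}(\log B)|\leq B^{o(1)}$ in this range. Since the degree is
bounded, the same is true of the derivative. Applying Lemma \ref{sieve} at $B$ and at
$B/(1+1/L)$, we deduce that
\begin{equation}\label{glue}
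N_{U,H}(B)=BP_{B_0}(\log B)+O(B^{1-\ve/3})\qquad(B_0\leq B\leq4B_0).
\end{equation}

Take $B_0=2^n$. By \eqref{glue}, the polynomial $P_{2^{n+1}}-P_{2^n}$ is $O(2^{-n\ve/3})$ on the
interval $[(n+1)\log2,(n+2)\log2]$. Its coefficients are therefore $O(n^72^{-n\ve/3})$. It follows
that $P_{2^n}$ converges to a polynomial $P$, and that the coefficients of $P-P_{2^n}$ satisfy the
same bound. Inserting this into \eqref{glue}, we conclude that
$$
N_{U,H}(B)=BP(\log B)+O(B^{1-\ve/4}).
$$
Finally, \eqref{leb} shows that $P$ has degree $6$ and leading coefficient $c_{X,H}$. This
completes the proof of the theorem.

\begin{thebibliography}{99}

\bibitem{bsw} M. Bhargava, A. Shankar and X. Wang, Squarefree values of polynomial
discriminants I. \emph{Invent. Math.} \textbf{228} (2022), 1037--1073.

\bibitem{bi} E. Bombieri and H. Iwaniec, On the order of $\zeta(\frac12+it)$.
\emph{Ann. Scuola Norm. Sup. Pisa} \textbf{13} (1986), 449--472.

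\bibitem{b} R. de la Bret\`eche, Sur le nombre de points de hauteur born\'ee d'une certaine
surface cubique singuli\`ere. \emph{Ast\'erisque} \textbf{251} (1998), 51--77.

\bibitem{bbd} R. de la Bret\`eche, T.D. Browning and U. Derenthal, On Manin's conjecture for a
certain singular cubic surface. \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{40} (2007), 1--50.

\bibitem{br} T.D. Browning, The density of rational points on a certain singular cubic surface.
\emph{J. Number Theory} \textbf{119} (2006), 242--283.

\bibitem{bmw} T.D. Browning, R. Munshi and V.Y. Wang, Beyond the square-root barrier: cubic forms
of Perazzo type. arXiv:2604.19045 (2026).

\bibitem{em} N.D. Elkies and C.T. McMullen, Gaps in $\sqrt n\bmod1$ and ergodic theory.
\emph{Duke Math. J.} \textbf{123} (2004), 95--139.

\bibitem{fmt} J. Franke, Y.I. Manin and Y. Tschinkel, Rational points of bounded height on Fano
varieties. \emph{Invent. Math.} \textbf{95} (1989), 421--435.

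\bibitem{ht} B. Hassett and Y. Tschinkel, Universal torsors and Cox rings. \emph{Arithmetic of
higher-dimensional algebraic varieties}, Progr. Math. \textbf{226}, Birkh\"auser, 2004, 149--173.

\bibitem{hb84} D.R. Heath-Brown, Diophantine approximation with square-free numbers.
\emph{Math. Z.} \textbf{187} (1984), 335--344.

\bibitem{hb97} D.R. Heath-Brown, The density of rational points on cubic surfaces.
\emph{Acta Arith.} \textbf{79} (1997), 17--30.

\bibitem{cayley} D.R. Heath-Brown, The density of rational points on Cayley's cubic surface.
\emph{Bonner Math. Schriften} \textbf{360} (2003).

\bibitem{lb} P. Le Boudec, Affine congruences and rational points on a certain cubic surface.
\emph{Algebra Number Theory} \textbf{8} (2014), 1259--1296.

\bibitem{peyre} E. Peyre, Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano.
\emph{Duke Math. J.} \textbf{79} (1995), 101--218.

\bibitem{zhao} X. Zhao, Counting rational points on Cayley's cubic surface.
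arXiv:2611.14226 (2026).

\end{thebibliography}

\end{document}
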